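# An asymptotically exact gauge-invariant MERA for lattice Yang–Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a gauge-invariant multiscale entanglement renormalisation ansatz (MERA) for the Kogut–Susskind hamiltonian in two and three space dimensions, with any compact simply connected gauge group, and prove that it approximates the true ground state at weak coupling $g$. The network starts from the strong-coupling vacuum. Each layer consists of boundedly many rounds of strictly local gates of diameter $O(\log^3(1/g))$. The energy per site exceeds that of the ground state by at most $g\,\mathrm{polylog}(1/g)$, uniformly in the volume. All bounded local gauge-invariant observables become exact as $g\to0$, on average over position. No spectral gap is assumed. We also prove that the curvature interpolation of Milsted and Osborne, like every cell-by-cell interpolation, leaves an excess energy density bounded away from zero. Finally we describe a continuum limit of the network, which has the free relativistic vacuum at short distances and, for $SU(N)$, obeys an area-law bound at long distances.

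## I. Introduction

The vacuum of Yang–Mills theory is expected to look like free gluons at short distances and like a disordered strong-coupling state at long distances. A hierarchical tensor network is a natural way to describe both regimes with one wavefunction.

Milsted and Osborne [1] proposed such a network, a MERA [2], for the Kogut–Susskind hamiltonian [3]. They refine the strong-coupling vacuum repeatedly, filling each cell with new links in the flattest possible way. They conjectured that refinement takes a ground state to an approximate ground state at weaker coupling, and tested this numerically on a chain. They also described a quasi-adiabatic correction, which depends on a conjectured spectral gap and has an infinite causal cone. They gave no error bound for the explicit network.

Rigorous results on explicit networks of this kind concern solvable models. There are exact networks for topological fixed points [4]. The wavelet construction of Evenbly and White [5] has led to approximation theorems for free fermions [6] and free bosonic chains [7], and wavelets also give scaling limits of free scalar fields [8]. There is a continuous MERA for the free Maxwell field [9], and an operator-algebraic continuum limit of Yang–Mills theory in one space dimension [10]. For nonabelian theories in higher dimensions, tree tensor networks [11] and multiscale equivariant flows [12] have been studied numerically. The leading weak-coupling term of the euclidean free energy is known [13], but that result does not provide a network.

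Here we prove an approximation theorem for the interacting nonabelian model in $2+1$ and $3+1$ dimensions. To our knowledge it is the first for a MERA.

Several ingredients are borrowed. The subdivision of edges, the addition of loops by parallel transport and the direct-limit hilbert space come from [1]. Splitting a gaussian field into a block field and a short-range fluctuation is the basic step of the block-spin renormalisation group [14] and of its wavelet version [15]. We use a filter of Meyer type [16], organise the gates as lifting steps [17], and make them covariant as in equivariant flows [12]. The work lies in making such a layer exactly isometric, exactly gauge invariant and strictly local on the group manifold, controlling its nonlinear errors through arbitrarily many layers, and comparing the result with the unknown ground state.

## II. Hilbert space and the Kogut–Susskind hamiltonian

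Let $d\in\{2,3\}$. Let $G\subset U(N)$ be compact, connected and simply connected, for example $SU(N)$. Its Lie algebra $\mathfrak g$ is semisimple, of dimension $n_G$. We use the inner product $\operatorname{Re}\operatorname{tr}X^\dagger Y$ on matrices and an orthonormal basis $T^a$ of $\mathfrak g$.

On the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$ the hilbert space is $\bigotimes_eL^2(G)$, with one factor per link. Gauge transformations act by $U_{xy}\mapsto U^h_{xy}=h_xU_{xy}h_y^{-1}$. Links and plaquettes are located at their lowest corner, and $U_p$ is the holonomy around the plaquette $p$. We write $\partial_e^a$ for the derivative along $U_e\mapsto e^{tT^a}U_e$, and $\partial_e=\sum_aT^a\partial_e^a$. Up to rescaling the coupling and the unit of energy, the hamiltonian of [1, 3] is

$$H(g)=-\frac{g^2}{2}\sum_{e,a}(\partial_e^a)^2+\frac1{2g^2}\sum_p\|U_p-1\|^2 .\tag{1}$$

Its ground state $\Omega(g)$ is unique and positive, hence gauge and translation invariant. The energy per site of a normalised state is $\mathcal E_g(\Psi)=\langle\Psi,H(g)\Psi\rangle/|\Lambda|$.

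Let $\mathsf d$ be the lattice exterior derivative on $\mathfrak g$-valued cochains, and put $\omega(k)^2=\sum_\mu4\sin^2(k_\mu/2)$. Linearising (1) in $U=e^A$ gives $n_G$ lattice Maxwell fields. Their *free vacuum* is $\exp(-\langle A,(\mathsf d^*\mathsf d)^{1/2}A\rangle/2g^2)$, with energy density

$$\mathcal E_0=\frac{n_G(d-1)}2\int_{[-\pi,\pi]^d}\omega(k)\,\frac{d^dk}{(2\pi)^d}.$$

Modulo gradients, the free vacuum distributes $A$ as a gaussian field with covariance $g^2/2\omega$. On a torus we omit the mode $k=0$.

We often use the *comb tree* of a box, which reaches each site from the root by moving first in direction 1, then in direction 2, and so on. In the *comb gauge* its links equal 1. In this gauge, on a box of radius $t$, each $\|U_e-1\|$ is at most the sum of $\|U_p-1\|$ over a strip of at most $dt$ plaquettes.

## III. The problem

We want isometries that successively halve the lattice spacing while the coupling decreases. Fix $\beta>0$ and prescribe

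$$g_{n+1}^2=g_n^2/2\quad(d=2),\qquad g_{n+1}^{-2}=g_n^{-2}+\beta\quad(d=3).\tag{2}$$

These are dimensional scaling and a flow of one-loop form. Let $\gamma$ be a small constant with $\beta\gamma^2\le1$. Every $g\le\gamma$ equals $g_m$ for some $m\ge0$ and some $g_0\in[\gamma/2,\gamma]$. Put $M_n=\log(1/g_n)$ and $M=M_m$. For $i\le n$,

$$g_n\le g_i\le2^{(n-i)/2}g_n,\qquad\sum_{i\le n}2^{i-n}g_i^2\le Cg_n^2M_n.\tag{3}$$

Throughout, $C$ and $c$ are positive constants that may change from line to line. Unless indicated otherwise they depend only on $d$, $G$ and $\beta$.

Let $\Lambda_*$ be a torus of any side $L_*\ge3$. Let $b$ be the least power of two exceeding $1/\gamma$, and let $\Lambda_n$ be the refinement of $\Lambda_*$ of side $2^nbL_*$.

**Theorem 1.** *There is $\gamma>0$ such that for every $g=g_m\le\gamma$ there is an explicit isometry $\mathcal V=V_{m-1}\cdots V_0V_*$, from states on $\Lambda_*$ to states on $\Lambda_m$, with the following properties.*

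1. *Each factor preserves gauge invariance. The map $V_*$ consists of $d$ rounds of gates on single cells of $\Lambda_*$. The layer $V_n$ adds ancillas in a product state and applies at most $C$ rounds of commuting gates of diameter at most $CM_n^3$.*
2. *If $\Psi_*$ is smooth, normalised and gauge invariant, and $\max_e\|\partial_e\Psi_*\|\le s_*$, then*
$$0\le\mathcal E_g(\mathcal V\Psi_*)-\mathcal E_g(\Omega(g))\le C(1+s_*)^2\,g\log^C(1/g).$$
*Both energies are within this bound of $\mathcal E_0$.*

The input may be the strong-coupling vacuum $\Psi_*=1$. It may also be the true ground state at any fixed coupling, since comparison with the constant trial state bounds its kinetic energy per link.

Energy controls local observables even without a gap.

**Theorem 2.** *Let $g\to0$ and $L\to\infty$ along a sequence. Let $\Psi_g$ be normalised gauge-invariant states with $\limsup\mathcal E_g(\Psi_g)\le\mathcal E_0$, such as those of Theorem 1 with $s_*$ bounded. For every finite box $\mathcal B$,*
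$$\frac1{|\Lambda|}\sum_x\ \sup_O\big|\langle O\rangle_{\Psi_g}-\langle O\rangle_{\Omega(g)}\big|\longrightarrow0,$$
*where $O$ ranges over all gauge-invariant operators on the links of $\mathcal B+x$ with $\|O\|\le1$.*

For the comparison with [1], tile $\Lambda$ by cells of side 2. Call a state *cellular* if it has the form $\Psi_{\rm sk}\prod_\sigma K_\sigma$. Here $\Psi_{\rm sk}$ depends only on links in the boundaries of cells, while $K_\sigma$ depends only on the links of the closed cell $\sigma$ and is normalised in the interior ones. Curvature interpolation produces a cellular state for every input and every normalisable single-loop ancilla state $\psi$.

**Theorem 3.** *There is $c_*>0$ such that $\mathcal E_g(\Psi)\ge\mathcal E_0+c_*$ for every cellular state, all sufficiently small $g$ and all sufficiently large even $L$.*

## IV. Parallel transport and the ground-state energy

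We begin with a lower bound valid for all states. On $\mathbb Z^d$ let $\mathcal S=\mathsf d^*(\mathsf d\mathsf d^*)^{-1/2}$. This is a partial isometry from 2-cochains to 1-cochains, and $\mathcal S\mathsf d=(\mathsf d^*\mathsf d)^{1/2}$. The free vacuum is annihilated by $g\partial+\mathcal S\mathsf dA/g$. We make $\mathcal S$ covariant without increasing its norm, using a quadratic partition of unity as in IMS localisation [18].

Let $w(x)\propto\prod_\mu\cos(\pi x_\mu/2\ell)$ for $|x|_\infty\le\ell$ and $w=0$ elsewhere, normalised by $\sum w^2=1$. Then
$$\sum_zw(x-z)w(y-z)=1-O(|x-y|^2/\ell^2).$$
Let $\tau_z(x)$ be the holonomy from $z$ to $x$ along the comb tree rooted at $z$. Define the kernel

$$\mathcal X(e,p)=\mathcal S(e,p)\sum_zw(e-z)\,w(p-z)\operatorname{Ad}\!\big(\tau_z(e)^{-1}\tau_z(p)\big).\tag{4}$$

The map $v\mapsto\big(w(\cdot-z)\operatorname{Ad}(\tau_z)v\big)_z$ is an isometry, and $\mathcal X$ is the corresponding compression of $\bigoplus_z\mathcal S$. Hence $\|\mathcal X\|\le1$ for every gauge field. We write $\mathcal S_\ell$ for $\mathcal X$ at $U=1$. Its entries tend to those of $\mathcal S$ as $\ell\to\infty$.

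Let $F_p$ be the orthogonal projection of $U_p-1$ onto $\mathfrak g$, and set
$$X=\mathcal XF,\qquad a=g\partial+X/g.$$

**Lemma 1.** *If $L\ge10\ell$, every normalised $\Psi$ of finite energy satisfies*

$$(1+C\ell^2g^2)\,\mathcal E_g(\Psi)\ge\mathcal E_0-\frac C{\ell^2}+\frac{\|a\Psi\|^2+g^{-2}\big\langle|F|^2-|X|^2\big\rangle_\Psi}{2|\Lambda|}.\tag{5}$$

*Both terms in the last numerator are nonnegative.*

*Proof.* Integration by parts gives

$$\langle H\rangle=\tfrac12\|a\Psi\|^2+\tfrac12\langle\operatorname{div}X\rangle+\frac1{2g^2}\Big\langle\sum_p\|U_p-1\|^2-|X|^2\Big\rangle,\tag{6}$$

where $\operatorname{div}X=\sum_{e,a}\partial_e^aX_e^a$. Also $|X|^2\le|F|^2\le\sum_p\|U_p-1\|^2$.

In the divergence, derivatives of the transporter $\tau=\tau_z(e)^{-1}\tau_z(p)$ contribute nothing. Indeed, $\tau$ is the holonomy of a self-avoiding path starting at the source of $e$. If this path contains $e$, it begins with $e$, and the contribution has the form $\langle T^a,[T^a,\,\cdot\,]\rangle=0$.

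The remaining terms have $e$ in the boundary of $p$. There $\partial_e^aU_p=\mathsf d(p,e)\,\alpha T^a\alpha^{-1}U_p$, where $\alpha$ is the holonomy along that boundary from the base of $p$ to the source of $e$. The term $(e,p,z)$ is therefore

$$\mathcal S(e,p)\,\mathsf d(p,e)\,w(e-z)w(p-z)\,f(\tau\alpha,\tau U_p\tau^{-1}),\qquad f(W,V)=\sum_a\langle T^a,WT^aW^{-1}V\rangle .$$

The function $f$ is invariant under simultaneous conjugation. Since $\mathfrak g$ is semisimple, its gradient at $(1,1)$ vanishes, so
$$|f(W,V)-n_G|\le C\big(\|W-1\|^2+\|V-1\|^2\big).$$
In the comb gauge, $\tau\alpha$ is a product of at most four links. Thus $\|\tau\alpha-1\|^2\le C\ell\sum_{p'}\|U_{p'}-1\|^2$, with $p'$ ranging over at most $C\ell$ plaquettes whose positions relative to $e$ depend only on $e-z$ and the orientations.

Sum first over translations of $(e,p,z)$ and then over relative positions. This gives
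$$\operatorname{div}X\ge|\Lambda|\,(2\mathcal E_0-C\ell^{-2})-C\ell^2\sum_p\|U_p-1\|^2 .$$
Insert this in (6) and use $\sum_p\|U_p-1\|^2\le2g^2H$. ∎

Choosing $\ell=\lceil g^{-1/2}\rceil$ gives, for $L\ge10\ell$,

$$\mathcal E_g(\Omega(g))\ge\mathcal E_0-Cg.\tag{7}$$

The lemma also shows why the gates must reach across cells.

*Proof of Theorem 3.* Taking absolute values preserves the cellular form and does not increase the energy. We may therefore assume that all factors are nonnegative, and that $\mathcal E_g(\Psi)\le\mathcal E_0+1$.

Let $v$ be the centre of the wall between two cells adjacent in direction 1. The links $e=(v,v+\hat1)$ and $e'=(v-\hat1,v)$ are interior to different cells. Let $\tilde\partial^a$ be the derivative along $U_{e'}\mapsto U_{e'}e^{tT^a}$. Integration over the interior of the cell containing $e$ gives $\int K_\sigma\partial_e^aK_\sigma=0$. Consequently

$$0=g^2\sum_a\langle\tilde\partial^a\Psi,\partial_e^a\Psi\rangle=\sum_a\langle g\tilde\partial^a\Psi,a_e^a\Psi\rangle+\tfrac12\Big\langle\sum_a\tilde\partial^aX_e^a\Big\rangle .$$

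The last function is smooth, local and gauge invariant. It equals $n_G(\mathcal S_\ell\mathsf d)(e,e')$ on flat fields. By the comb gauge, it differs from this value by at most $C_\ell\sum\|U_p-1\|$, summed over nearby plaquettes. As $\ell\to\infty$, the entry $(\mathcal S_\ell\mathsf d)(e,e')$ tends to

$$c_0=\int\cos k_1\,\frac{\sum_{\mu\ge2}4\sin^2(k_\mu/2)}{\omega(k)}\,\frac{d^dk}{(2\pi)^d}.$$

This is positive because the fraction decreases in $|k_1|$.

Average over the $|\Lambda|/2^d$ choices of $v$, and apply Cauchy–Schwarz and (5). For large $\ell$,
$$c_0/4\le C\big(\mathcal E_g(\Psi)-\mathcal E_0+C\ell^{-2}+C\ell^2g^2\big)^{1/2}+C_\ell\,g .$$
Fix $\ell$ large and then take $g$ small. ∎

## V. The renormalisation group: interpolation

### A. Coordinates on the refined lattice

Group the fine sites into blocks $2y+\{0,1\}^d$, each with its comb tree rooted at $2y$. Call the links $(2y+\hat\mu,2y+2\hat\mu)$ *principal*. Call the links that are neither principal nor in a tree *free*, and assign each to the block containing its source.

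For a coarse field $U$, let $I(U)$ equal $U_{y,\mu}$ on all links from block $y$ to block $y+\hat\mu$, and 1 inside blocks. Every fine field is uniquely of the form

$$U'=\big(W\cdot I(U)\big)^h,\tag{8}$$

with $W=1$ off the free links and $h=1$ at the sites $2y$. This change of variables preserves Haar measure. It amounts to the edge subdivision and edge addition of [1]. Gauge transformations at sites other than $2y$ change only $h$. Those at $2y$ also act on $U$ and conjugate the $W$'s of block $y$.

Linearising (8) gives an identity on fine 1-cochains,

$$1=IQ^{\rm dec}+\iota R+\mathsf dZ_0.\tag{9}$$

Here $Q^{\rm dec}$ adds the two links along a coarse link, $Z_0$ integrates along the block trees, and $\iota$ extends by zero from the free links. Each component of $RA$ is the circulation of $A$ around a short loop. So $R=\tilde R\mathsf d$ with $\tilde R$ of finite range. Moreover $RI=0$, $R\iota=1$, and $I\mathsf d=\mathsf dI_0$, where $I_0$ extends a coarse function constantly over blocks.

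### B. Interpolation for free gauge fields

Call a family of operators invariant under coarse translations *regular* if their symbols obey uniform Gevrey bounds $|\partial^\alpha|\le C^{|\alpha|+1}(\alpha!)^2$. We use three standard facts [19]:

- Cutoff functions with such bounds exist.
- Regularity is preserved by products and adjoints, and by inverses, square roots and logarithms of uniformly positive operators.
- Regular kernels are bounded by $Ce^{-c|x|^{1/2}}$.

Fix an even, $2\pi$-periodic Gevrey function $\theta$, nonincreasing on $[0,\pi]$, with $\theta=1$ on $[-\pi/3,\pi/3]$ and $\theta(k)+\theta(k+\pi)=1$. It vanishes on $[2\pi/3,4\pi/3]$. Put

$$q_0(k)=\prod_\nu\frac{2\theta(k_\nu)}{1+e^{-ik_\nu}},\qquad q(k)=q_0(k)\operatorname{diag}_\mu\big(1+e^{ik_\mu}\big).$$

The block maps $Q_0$ and $Q$, on 0- and 1-cochains, apply these Fourier multipliers and then restrict to the sites $2y$. The symbols of $I_0$ and of the $\mu$th component of $I$ are $\prod_\nu(1+e^{-ik_\nu})$ and $e^{-ik_\mu}\prod_{\nu\ne\mu}(1+e^{-ik_\nu})$. Multiplying out gives
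$$Q\mathsf d=\mathsf dQ_0,\qquad Q_0I_0=1,\qquad QI=1.$$
Applying $Q$ to (9) yields $Q=Q^{\rm dec}+Q\iota R+\mathsf dQ_0Z_0$. Substituting back,

$$1=IQ+YR+\mathsf dZ,\qquad Y=(1-IQ)\iota,\quad Z=(1-I_0Q_0)Z_0,\tag{10}$$

where $QY=0$ and $RY=1$.

Put $\omega_j(K)=2^j\omega(K/2^j)$ and $\hat h_j(K)=\prod_{i=1}^j\tfrac12q(K/2^i)$. The normalised covariance of the free vacuum after $j$ blockings is

$$\Sigma_j(K)=\sum_{K'}\frac{|\hat h_j(K')|^2}{2\omega_j(K')},\qquad Q\Sigma_jQ^*=2^{3-d}\Sigma_{j+1},\tag{11}$$

where $K'$ runs over $K+2\pi\mathbb Z^d$ modulo $2^{j+1}\pi\mathbb Z^d$.

For $j\ge1$, the supports of the successive factors confine $\hat h_j$ to $[-4\pi/3,4\pi/3]^d$. On that cube the factors with $i\ge2$ are analytic, invertible and equal to $1+O(2^{-i})$. Also $\theta\ge\frac12$ on $[-\pi/2,\pi/2]$. Therefore, uniformly in $j$, we have $c\le\Sigma_j(K)\le C/|K|$ on $[-\pi,\pi]^d$, and $\Sigma_j$ obeys Gevrey bounds away from $K=0$.

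Let $\Gamma_j$ be the inverse covariance of the induced law modulo gradients, regarded as a quadratic form that vanishes on gradients. Then $0\le\Gamma_j\le\Sigma_j^{-1}\le C$ and $\Gamma_0=2(\mathsf d^*\mathsf d)^{1/2}$.

**Lemma 2.** *There are regular families $P,\Pi,B$, indexed by $j$, with $B\ge c$, such that the following hold.*

*(a) $QP=1$ and $RP=\Pi\mathsf d$. Hence $P=I+Y\Pi\mathsf d+\mathsf dZP$.*

*(b) Suppose $A$ is gaussian with covariance $2^{3-d}\Sigma_{j+1}$ modulo gradients, and $\zeta$ is an independent white noise. Then $PA+YB\zeta$ has covariance $\Sigma_j$ modulo gradients. With $J=(R-\Pi\mathsf dQ)^*B^{-1}$,*
$$\Gamma_j=2^{d-3}Q^*\Gamma_{j+1}Q+JJ^*.\tag{12}$$

*(c) Any product of $n$ of the maps $P$ has $\ell^\infty$ operator norm at most $C2^{-n}$. So does $(Q^*)^n$.*

*Proof.* Work at a coarse momentum $K\ne0$, which couples the fine momenta $K/2+\pi l$, $l\in\{0,1\}^d$. If $K\in\mathcal U=[-2\pi/3,2\pi/3]^d$, the block maps see only the *low mode* $l=0$, on which they are invertible.

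Write $\Sigma=\Sigma_j$ and $\Sigma'=Q\Sigma Q^*$, and define
$$P'=\Sigma Q^*\Sigma'^{-1},\qquad P_0=Q_0^*(Q_0Q_0^*)^{-1},\qquad D=(\mathsf d^*\Sigma'^{-1}\mathsf d)^{-1}\mathsf d^*\Sigma'^{-1},$$
$$P=P'(1-\mathsf dD)+\mathsf dP_0D .$$
Then $QP=1$ and $P\mathsf d=\mathsf dP_0$. On $\mathcal U$, the maps $P'$ and $P_0$ are the inverses of $Q$ and $Q_0$ on the low mode. There $P'\mathsf d=\mathsf dP_0$, so $P=P'$. The singularity at $K=0$ therefore disappears, and $P$ is regular.

Away from $K=0$, the choice $\Pi=RP\mathsf d^*/\omega^2$ satisfies $RP=\Pi\mathsf d$, because $RP$ annihilates gradients. On $\mathcal U$ we may instead take $\Pi=\tilde RQ_2^{-1}$. Here $Q_2$ is the block map on 2-cochains with multiplier $(1+e^{ik_\mu})(1+e^{ik_\nu})q_0$, which satisfies $Q_2\mathsf d=\mathsf dQ$ and is inverted on the low mode. Patch the two choices with a cutoff. With (10), this proves (a).

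Now let $A'$ have covariance $\Sigma$. Its conditional mean given $QA'$ is $P'QA'$. Also $\mathsf dD$ is the $\Sigma'^{-1}$-orthogonal projection onto gradients. Hence
$$\mathbb E[RA'\mid\mathsf dQA']=RP'(1-\mathsf dD)QA'=\Pi\mathsf dQA'.$$
The residual $(R-\Pi\mathsf dQ)A'=R(1-PQ)A'$ is independent of $\mathsf dQA'$. Let $B^2$ be its covariance. It is regular, since $1-PQ$ annihilates the low mode on $\mathcal U$. It is uniformly positive, since $(R-\Pi\mathsf dQ)Y=1$ and $\Sigma\ge c$.

Thus $\zeta=J^*A'$ is white noise, and (10) applied to $(1-PQ)A'$ gives
$$A'=PQA'+YB\zeta+\text{gradient}.$$
The pair consisting of $\zeta$ and $QA'$ modulo gradients gives linear coordinates for $A'$ modulo gradients. Factoring the gaussian density in these coordinates gives (12). At $K=0$ we omit the low mode, and the statements for the other modes follow by continuity. This proves (b).

The multiplier of $P$, as a function of the fine momentum, is supported in $[-2\pi/3,2\pi/3]^d$ and equals $2^dq^{-1}$ on $[-\pi/3,\pi/3]^d$. As for $\hat h_j$, a product of $n$ such maps has multiplier $2^{nd-n}\hat f(2^nk)$, where $\hat f$ is supported in $[-4\pi/3,4\pi/3]^d$ and has uniformly bounded derivatives. Its kernel is $2^{-n}f(2^{-n}x-y)$, with $f$ decaying rapidly and uniformly. Summing over $y$ gives the bound. Likewise, $(Q^*)^n$ has a kernel of this form with prefactor $2^{n(1-d)}\le2^{-n}$. ∎

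### C. Interpolation for quantum nonabelian gauge fields

We now define $V_n$, using Lemma 2 with $j=m-n-1$. Let $r_n$ be the least power of two with $r_n\ge M_n^3$. Tile $\Lambda_n$ by cubes of side $4r_n$, coloured with $2^d$ colours by the parities of their coordinates. This is possible for small $\gamma$, since then $8r_0\le b$ and $r_{n+1}\le2r_n$.

For a kernel $\mathsf K$ on the coarse lattice, define its truncated covariant version by
$$(\mathsf K^Uv)(y)=\sum_{|y-y'|_\infty\le r_n}\mathsf K(y,y')\operatorname{Ad}(\tau_y(y'))\,v(y').$$
We measure kernels by their largest row or column sum with weight $e^{c|y-y'|^{1/2}}$. This norm is submultiplicative and, for small $c$, bounded on regular families. For a kernel of bounded norm, truncation changes the unweighted row and column sums by $O(e^{-cM_n^{3/2}})=O(g_n^{10})$.

A truncation of $B$ need not have a local inverse, so we first factor $B$. For a large constant $s$, write $B=(e^{s^{-1}\log B})^s$. Each factor is close to 1 in our norm.

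Given such a factor $E$, let $T$ agree with $E$ on the rows of one colour and with the identity on all other rows. Then $ET^{-1}$ is the identity on the rows of that colour. Repeat with the remaining colours. Rows already cleared remain cleared, and the distance from 1 grows by at most a bounded factor. We obtain

$$B=T_1\cdots T_{s2^d},\qquad T_i=1+\mathsf K_i,\tag{13}$$

where $\mathsf K_i$ has norm at most $\frac12$ and is supported on the rows of one colour.

Fix a smooth function $0\le\chi\le1$ that equals 1 on $[0,\frac12]$, is positive on $[0,1)$ and vanishes on $[1,\infty)$. For a small constant $\kappa$, put $\tilde F_p=\chi(|\log U_p|/\kappa)\log U_p$, extended by zero. The ancilla wavefunction on $\mathfrak g$ is
$$\varphi_n(\zeta)\propto\chi(|\zeta|/M_n)\,e^{-|\zeta|^2/4}.$$

Introduce a variable $\zeta$ with $|\zeta|\le M_n$ on each free link, and a variable $h\in G$ at each new site. Define $U'=\Phi_n(U,\zeta,h)$ in four steps.

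1. *Correlate.* Start from $\xi=g_{n+1}\zeta$ and apply the maps $1+\mathsf K_i^U$ as in (13).
2. *Predict.* Replace $\xi$ by $\xi+\Pi^U\tilde F$.
3. *Update.* One colour at a time, replace $U_e$ by $\exp\!\big(-((Q\iota)^U\xi)_e\big)U_e$.
4. *Subdivide.* Apply (8) with $W=e^{\iota\xi}$.

Each round is a product of commuting local gates, because distinct tiles of one colour are too far apart to read each other's variables. The gates are invertible for every $U$. For step 1 this follows from a Neumann series within each tile, and step 2 is a translation.

After step 2 we have $|\xi|\le C\kappa$, provided $\gamma$ is small. The kernel of $Q\iota$ has a bounded first moment, so the differential of each gate of step 3 is within $C\kappa$ of the identity in the $\ell^\infty$ operator norm. Fix $\kappa$ small. The gate is then a local diffeomorphism of a product of copies of $G$, homotopic to the identity. It is thus a covering of degree one, hence a diffeomorphism. The exponential in step 4 is injective for $|\xi|\le C\kappa$.

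So $\Phi_n$ is an embedding. On its image we define

$$(V_n\Psi)(U')=\Psi(U)\prod_{e\ \rm free}\varphi_n(\zeta_e)\;\mathcal J(U')^{1/2},\tag{14}$$

where $\mathcal J$ is the jacobian of $\Phi_n^{-1}$. Off the image we set $V_n\Psi=0$. By change of variables, $V_n$ is an isometry, and it preserves smoothness. Every step is gauge covariant, $\varphi_n$ is $\operatorname{Ad}$-invariant, and the wavefunction of $h$ is constant. Hence $V_n$ preserves gauge invariance.

We record the bounds that follow from this gate structure. In the variables $(U,g_{n+1}\zeta,h)$, each component of $\Phi_n$ or $\Phi_n^{-1}$ depends only on variables within distance $Cr_n$. Its first and second derivatives are bounded by $M_n^C$, since there are boundedly many rounds, each gate involves $O(r_n^d)$ variables, and the differential of each gate has a bounded inverse. The jacobian is a product over gates, so $|\partial_e\log\mathcal J|\le M_n^C$ as well.

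### D. Leaving strong coupling

The estimates below require small curvature at level 0. The map $V_*$ provides it for every input. This is the step that needs simple connectivity. The argument is related to Lüscher's interpolation of lattice fields [20].

**Lemma 3.** *There are constants $C_2,C_3$ such that the following holds for all large $b$. Every field on the boundary of a square of side $b$ has an extension with all $\|U_p-1\|<C_2b^{-2}$. Every field on the surface of a cube of side $b$ with all $\|U_p-1\|\le C_2b^{-2}$ has an extension with all $\|U_p-1\|<C_3b^{-2}$.*

*Proof.* For the square, gauge all boundary links but one to 1. The last is $e^X$ with $|X|\le C$. Within the subgroup $\{e^{tX}\}$, distribute this flux equally over the $b^2$ plaquettes.

For the cube, split the surface into the top face and the other five faces. On the five faces, gauge to 1 a comb on the bottom face and all vertical links. On the top face use a comb gauge. In each gauge all links are $1+O(1/b)$.

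The transition function on the rim therefore changes by $O(1/b)$ per link. After rescaling, it defines a Lipschitz loop in $G$ with bounded constant. Such a loop extends over the unit square with bounded Lipschitz constant. Indeed, by Arzelà–Ascoli it can be joined by short geodesics to one of finitely many smooth loops, and each of these bounds a smooth disc. The extension glues the two gauges. On the whole surface we now have $U=e^A$ with $|A|\le C/b$, and hence $|\mathsf dA|\le C/b^2$.

Interpolate $A$ linearly across each plaquette to obtain a tangentially continuous 1-form with the same bounds. Pull it back to the cube by radial projection. Multiply by a cutoff with gradient $O(1/b)$ that equals 1 on the surface and vanishes on the concentric cube of half the size. The resulting form is $O(1/b)$, and its exterior derivative is $O(1/b^2)$. Integrate it along links and exponentiate. Stokes' theorem gives the plaquette bound. ∎

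To define $V_*$, first divide each link into $b$ links and evaluate $\Psi_*$ on their products. Then fill the faces and, if $d=3$, the cubes. A cell $\sigma$ of dimension $i$ is filled with the wavefunction
$$\mathcal Z_\sigma^{-1/2}\prod_p\chi\big(b^2\|U_p-1\|/C_i\big).$$
The product is over its new plaquettes, and $\mathcal Z_\sigma$ normalises it in the interior links at fixed boundary links. Where $\mathcal Z_\sigma=0$ we use the constant wavefunction.

By Lemma 3 and compactness, $\mathcal Z_\sigma$ is bounded below on all boundary fields that occur. Thus $V_*$ is an isometry preserving gauge invariance and smoothness. The state $\Psi_0=V_*\Psi_*$ satisfies

$$\|U_p-1\|\le Cb^{-2}\ \text{ on its support},\qquad\|\partial_e\Psi_0\|\le s_*+C_b.\tag{15}$$

This completes the construction and proves part 1 of Theorem 1.

## VI. The ground-state ansatz

### A. The causal cone

Put $\Psi_{n+1}=V_n\Psi_n$. Draw $U_0$ from $|\Psi_0|^2$, and set $U_{n+1}=\Phi_n(U_n,\zeta_n,h_n)$, with independent $\zeta$'s of density $\varphi_n^2$ and Haar-distributed $h$'s. Then $U_n$ has law $|\Psi_n|^2$.

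Define the logarithmic derivative $s_n(e)=(\partial_e\Psi_n/\Psi_n)(U_n)$, so that $\|\partial_e\Psi_n\|^2=\mathbb E|s_n(e)|^2$. For a random field $v$, write $[\![v]\!]=\sup_e(\mathbb E|v(e)|^2)^{1/2}$.

**Proposition 1.** *Fix $x\in\Lambda_m$. There are a random gauge transformation and a gaussian field $A^{\rm f}$, distributed modulo gradients as in the free vacuum, with the following property. On the links within distance $2^m+2$ of $x$, the transformed field is $U_m=e^A$, and*
$$|A|\le CgM,\qquad[\![A-A^{\rm f}]\!]\le Cg^2M^C,$$
$$[\![s_m+g^{-2}(\mathsf d^*\mathsf d)^{1/2}A^{\rm f}]\!]\le C(1+s_*)M^C .$$

*Proof.* Until $\gamma$ is fixed below, unsubscripted constants are independent of it.

*The cone.* At level $n$, the causal cone of these links lies in a box $\mathcal C_n$ of radius $t_n=t_{n+1}/2+Cr_n$, with $t_m=2^m+2$. Since $r_n\le C(1+n)^3r_0$, we have $t_0\le Cr_0<b$. By (15), in the comb gauge on $\mathcal C_0$ we have $U_0=e^{A_0}$ with $|A_0|\le Cr_0b^{-2}\le g_0$. Outside $\mathcal C_0$, replace $A_0$ and $s_0$ by zero.

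*One layer.* Suppose a gauge has been chosen in which $U_n=e^{A_n}$ on $\mathcal C_n$. This rotates $\zeta_n$ by group elements depending only on earlier variables. The rotated variables are again independent with density $\varphi_n^2$.

At $h=1$, and without truncation, the linearisation of $\Phi_n$ is $IA_n+Y(\Pi\mathsf dA_n+g_{n+1}B\zeta_n)$. We apply the further gauge transformation $\exp(-ZPA_n)$. By Lemma 2(a), the new field is $e^{A_{n+1}}$ on $\mathcal C_{n+1}$, where

$$A_{n+1}=PA_n+g_{n+1}YB\zeta_n+u_n .\tag{16}$$

Put $\delta_n=\|A_n\|_\infty+g_nM_n$, with the supremum taken over the randomness too. While $\delta_n\le M_n^{-C}$, Taylor's theorem and the truncation bound give $\|u_n\|_\infty\le M_n^C\delta_n^2$.

Next differentiate (14), and put $\sigma_n=(\nabla\varphi_n/\varphi_n)(\zeta_n)$. Then $s_{n+1}-\frac12\partial\log\mathcal J$ is obtained by applying to $(s_n,\sigma_n/g_{n+1})$ the adjoint differential of the map $U'\mapsto(U,g_{n+1}\zeta)$. At the trivial field, and without truncation, this differential is
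$$A'\mapsto\big((Q-\mathsf dQ_0Z_0)A',\ J^*A'\big).$$
The actual differential has range $Cr_n$, and its entries differ from their values at the trivial field by at most $M_n^C\delta_n$.

The unwanted term $Z_0^*Q_0^*\mathsf d^*s_n$ is small by Gauss's law. Indeed, the covariant divergence of $s_n$ vanishes, so inside $\mathcal C_n$ we have $|\mathsf d^*s_n(y)|\le C\delta_n\sum_{e\ni y}|s_n(e)|$. The further gauge transformation rotates $s_{n+1}$ by $1+O(\delta_n)$. Hence

$$s_{n+1}=Q^*s_n+g_{n+1}^{-1}J\sigma_n+v_n,\qquad[\![v_n]\!]\le M_n^C\delta_n\big([\![s_n]\!]+g_n^{-1}\big).\tag{17}$$

This bound includes the jacobian term, since $\delta_n\ge g_n$.

Outside $\mathcal C_{n+1}$ we *define* $A_{n+1}$ and $s_{n+1}$ by (16) and (17) with $u_n=v_n=0$. Values outside the cone enter these equations inside it only through kernel tails, which are covered by the truncation bound. The two recursions therefore hold on the whole lattice.

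*Many layers.* Iterating (16) with Lemma 2(c) gives
$$\|A_n\|_\infty\le C2^{-n}g_0+C\sum_{i<n}2^{i-n}\big(g_iM_i+\|u_i\|_\infty\big).$$
If $\|u_i\|_\infty\le g_i$ for all $i<n$, then (3) gives $\delta_n\le Cg_nM_n$. For small $\gamma$ this implies $\|u_n\|_\infty\le g_n^2M_n^C\le g_n$. By induction, both bounds hold at every level.

Similarly, (17) shows that $S_n=\max_{i\le n}g_i[\![s_i]\!]$ satisfies
$$S_n\le C(1+S_0)+C\Big(\sup_ig_iM_i^C\Big)S_{n-1}.$$
Fix $\gamma$ so small that the coefficient of $S_{n-1}$ is at most $\frac12$ and all earlier requirements hold. Constants may now depend on $\gamma$. Using (15),

$$[\![s_n]\!]\le C(1+s_*)/g_n,\qquad[\![v_n]\!]\le C(1+s_*)M_n^C .\tag{18}$$

*Comparison.* The cutoff in $\varphi_n$ affects only a gaussian tail of weight $e^{-cM_n^2}$. We can therefore couple the $\zeta_n$ to independent white noises $\zeta_n^{\rm f}$ so that
$$[\![\zeta_n-\zeta_n^{\rm f}]\!]+[\![\sigma_n+\tfrac12\zeta_n^{\rm f}]\!]\le Cg_n^{10}.$$

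Put $\bar g_n=2^{(m-n)(3-d)/2}g$. Let $A_0^{\rm f}$ be an independent gaussian field with covariance $\bar g_0^2\Sigma_m$, and define
$$A^{\rm f}_{n+1}=PA^{\rm f}_n+\bar g_{n+1}YB\zeta^{\rm f}_n,\qquad s^{\rm f}_n=-\Gamma_{m-n}A^{\rm f}_n/2\bar g_n^2 .$$
By Lemma 2(b), $A^{\rm f}=A^{\rm f}_m$ has the required law. Since $QA^{\rm f}_{n+1}=A^{\rm f}_n$ and $J^*A^{\rm f}_{n+1}=\bar g_{n+1}\zeta^{\rm f}_n$, equation (12) gives
$$s^{\rm f}_{n+1}=Q^*s^{\rm f}_n-J\zeta^{\rm f}_n/2\bar g_{n+1}.$$

Subtract these recursions from (16) and (17). By Lemma 2(c), an error made at level $n$ reaches level $m$ with weight $C2^{n-m}$. There are three kinds of error.

- *Initial data.* We have $[\![A_0^{\rm f}]\!]\le C$, because the Riemann sums of $1/|K|$ are bounded for $d\ge2$. Also $[\![s_0^{\rm f}]\!]\le C/g$. By (3), the initial data have weight $C2^{-m}\le Cg^2$.
- *Couplings.* For $d=2$, $\bar g_n=g_n$. For $d=3$, (2) gives $|g_n-\bar g_n|\le C(m-n)g^2$ and $|g_n^{-1}-\bar g_n^{-1}|\le C(m-n)g$.
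- *Remainders.* By (3) and (18), the weighted sums of the $u_n$ and of the $v_n$ are at most $Cg^2M^C$ and $C(1+s_*)M^C$. The errors from coupling the ancillas obey the same bounds.

Adding these contributions proves the proposition. ∎

### B. The energy

*Proof of Theorem 1, part 2.* The terms of $H$ are gauge invariant, so we may evaluate each in the gauge of Proposition 1 centred at its position. There $\|U_p-1\|=|(\mathsf dA)_p|+O(g^2M^2)$. Both $\mathsf dA^{\rm f}/g$ and $(\mathsf d^*\mathsf d)^{1/2}A^{\rm f}/g$ have bounded variance.

Each magnetic and electric term therefore has its free-vacuum expectation, up to an error $C(1+s_*)^2gM^C$. Summing,
$$\mathcal E_g(\Psi_m)=\frac{n_G(d-1)}{2|\Lambda_m|}\sum_k\omega(k)+O\big((1+s_*)^2gM^C\big).$$
The first term is $\mathcal E_0+O(2^{-m})=\mathcal E_0+O(g^2)$. The side of $\Lambda_m$ is at least $3bg_0^2/g^2$, which exceeds $10\lceil g^{-1/2}\rceil$ for small $\gamma$. So (7) applies, and the variational principle completes the proof. ∎

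### C. Expectation values

The causal cone of a fixed box contains $O(M^{3d})$ links per layer. For $\Psi_*=1$, the field in the box can be sampled exactly by evaluating $\Phi_0,\dots,\Phi_{m-1}$ on this cone. Given the kernels, one sample takes $O((m+1)M^C)$ group operations and draws from the ancilla and cell distributions, whatever the volume. The samples are independent, and no Markov chain is needed.

We now compare local expectation values with those of the true ground state.

*Proof of Theorem 2.* *Local density matrices.* Take a box $\mathcal B'$ containing $\mathcal B+x$ in its interior. Choose a maximal tree of $\mathcal B'$ that contains a spanning tree of the boundary and is rooted there. Setting the tree links to 1 maps gauge-invariant states isometrically to functions of the remaining links.

The transporters from the root to boundary sites involve no link of $\mathcal B+x$. So an observable $O$ as in the theorem acts only on the non-tree links of $\mathcal B'$, with norm at most 1. Write these links as $e^{gA_e}$, absorb the Haar density into the wavefunction, and let $\varrho_x$ be the reduced density matrix of the $A_e$. It suffices to show that the average of $\|\varrho_x-\varrho^{\rm f}\|_1$ tends to zero for a universal $\varrho^{\rm f}$. The same conclusion then holds for $\Omega(g)$, whose energy is no larger.

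*Approximate annihilators.* For fixed $\ell$, define
$$\tilde a=F/g+g\mathcal X^*\partial=\mathcal X^*a+(1-\mathcal X^*\mathcal X)F/g .$$
Since $\|\mathcal X\|\le1$, we have $|(1-\mathcal X^*\mathcal X)F|^2\le|F|^2-|X|^2$. Lemma 1 therefore gives
$$\limsup|\Lambda|^{-1}\big(\|a\Psi_g\|^2+\|\tilde a\Psi_g\|^2\big)\le C\ell^{-2}.$$

Fix $\eta>0$. Apply Markov's inequality, with a union bound over dyadic $\ell$ up to a cutoff that tends slowly to infinity. For all but a fraction $\eta$ of the sites $x$, and all these $\ell$, the following hold:

- For $e,p$ in $\mathcal B'$, both $\|a_e\Psi_g\|^2$ and $\|\tilde a_p\Psi_g\|^2$ are at most $C_{\eta,\mathcal B}/\ell$.
- The energy in the box $\mathcal B_\ell$, obtained by enlarging $\mathcal B'$ by $10\ell$, is at most $C_{\eta,\mathcal B}\,\ell^{d+1}$.

We show that $\varrho_x\to\varrho^{\rm f}$ along any sequence of such sites.

*Compactness.* Extend the tree to one of the same kind on $\mathcal B_\ell$. The corresponding density matrix has partial trace $\varrho_x$: the extra gauge fixing only conjugates the variables in $\mathcal B'$ simultaneously, and both density matrices are invariant under such conjugations.

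Apply a smooth cutoff at $|A|\sim g^{-1/2}$. The energy bound shows that this changes the state by $o(1)$, and that the cut-off states have bounded harmonic-oscillator energy. They are therefore precompact in trace norm. Pass to a subsequence converging for every dyadic $\ell$, and call the limit $\varrho$.

By Gauss's law, the derivative on an interior tree link is a combination of derivatives on non-tree links of $\mathcal B_\ell$. So $a_e$ and $\tilde a_p$ act as first-order differential operators in $A$. Their coefficients converge smoothly on compact sets to those of $\partial+\mathcal S_\ell\mathsf dA$ and $\mathsf dA+\mathcal S_\ell^*\partial$, where $\partial$ now differentiates in $A$ modulo gradients. Testing against smooth compactly supported functions shows that the mean-square bounds pass to these limits.

*Identification.* For real cochains $\alpha,\alpha'$ of degrees 1 and 2 on $\mathcal B'$, put
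$$\phi=-i\langle\alpha,\partial\rangle+\langle\alpha',\mathsf dA\rangle,$$
$$\mathsf c=-i\langle\alpha,\partial+\mathcal S_\ell\mathsf dA\rangle+\langle\alpha',\mathsf dA+\mathcal S_\ell^*\partial\rangle .$$
Then $2\phi=\mathsf c+\mathsf c^\dagger$ and $\operatorname{tr}(\mathsf c\varrho\,\mathsf c^\dagger)=O(1/\ell)$. Moreover
$$[\phi,\mathsf c^\dagger]=\nu_\ell:=\langle\alpha,\mathcal S_\ell\mathsf d\alpha\rangle+\langle\alpha',\mathsf d\mathcal S_\ell\alpha'\rangle .$$
Let $f(t)=\operatorname{tr}(\varrho e^{it\phi})$. Differentiating and commuting $\mathsf c^\dagger$ to the left of the exponential gives
$$f'(t)=-\tfrac12\nu_\ell\,t\,f(t)+O(\ell^{-1/2}).$$
Letting $\ell\to\infty$ yields $f(t)=e^{-\nu_\infty t^2/4}$.

The $e^{i\phi}$ exhaust the Weyl operators of the variables in $\mathcal B'$, so their expectations determine a unique density matrix $\varrho^{\rm f}$. Every subsequential limit of $\varrho_x$ equals it. Since $\eta$ was arbitrary, the theorem follows. ∎

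## VII. The continuum limit

Fix $g_0$. The layer $V_n$ depends on the total depth only through $\Sigma_{m-n-1}$. As $j\to\infty$, the covariances (11) converge to
$$\Sigma_\infty(K)=\sum_{K'\in K+2\pi\mathbb Z^d}\frac{|\hat h_\infty(K')|^2}{2|K'|},\qquad Q\Sigma_\infty Q^*=2^{3-d}\Sigma_\infty .$$
This is the covariance of the continuum Maxwell vacuum, with its relativistic dispersion, smeared with the Schwartz function $h_\infty$ and sampled on the lattice.

All bounds in Section V hold for $j=\infty$. Using this value in every layer gives one infinite sequence of isometries. The states $\Psi_n$ then define a single vector in the direct-limit hilbert space of [1].

Proposition 1 holds at each level $n$, with the same proof, with $\Sigma_\infty$ and $\Gamma_\infty$ in place of $\Sigma_0$ and $\Gamma_0$. In particular, in a local gauge, $g_n^{-1}\log U_p$ is within $O(g_nM_n^C)$ in root mean square of the smeared magnetic field of $n_G$ continuum photons. In this sense the limit state is asymptotically free.

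At long distances the state inherits the behaviour of its input. The next proposition applies both to the finite networks and to the limit network. Its proof adapts the standard strong-coupling argument [21].

**Proposition 2.** *Let $G=SU(N)$ and $|\Psi_*|^2\propto\exp\big(t\sum_p\operatorname{Re}\operatorname{tr}U_p\big)$, with $t\ge0$ sufficiently small. Let $\mathcal L$ be a coordinate rectangle in $\Lambda_*$ with sides at most $L_*/2$, area $\mathcal A$ and perimeter $\mathcal P$. At every level $n$, the Wilson loop along the refined rectangle satisfies*
$$|\langle\operatorname{tr}U_{\mathcal L}\rangle_{\Psi_n}|\le e^{C\mathcal P-\mathcal A}.$$

*Proof.* Let $O(U)$ be the conditional expectation of the loop given the field $U$ on $\Lambda_*$. Then $|O|\le N$. By the causal-cone bound, $O$ depends only on a tube $\mathcal T$ of $O(\mathcal P)$ cells around $\mathcal L$.

Let $\mathsf q$ be a prime dividing $N$, and let $z$ be a link field with values in the central subgroup $\mathbb Z_{\mathsf q}$ that is flat on $\mathcal T$. Multiplication by $z$, pulled back to each refinement as by the map $I$, changes no plaquette and no adjoint transporter in the tube. It therefore commutes with every step of the construction there. Hence $O(zU)=z(\mathcal L)O(U)$.

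Write the plaquette weight as $e^{-tN}(1+f_p)$. For small $t$ we have $0\le f_p\le\epsilon$, where $\epsilon$ is a constant chosen below. Expanding $\prod_p(1+f_p)$ defines a random plaquette set $S$ with $\Pr(S\supset S_0)\le\epsilon^{|S_0|}$.

The substitution $U\mapsto zU$ shows that $S$ contributes nothing unless every $z$ flat on $S\cup\mathcal T$ has $z(\mathcal L)=1$. By linear duality over $\mathbb Z_{\mathsf q}$, the loop must then bound a 2-chain supported in $S\cup\mathcal T$. Discard the components of this chain that do not meet $\mathcal L$.

By projection onto the plane of $\mathcal L$, the remaining support has $k\ge\mathcal A$ plaquettes. At least $k-C\mathcal P$ of them lie in $S$, and there are at most $C^{k+\mathcal P}$ possible supports. Thus
$$|\langle\operatorname{tr}U_{\mathcal L}\rangle|\le N\sum_{k\ge\mathcal A}C^{k+\mathcal P}\epsilon^{k-C\mathcal P}.$$
Choosing $\epsilon$ small proves the claim. ∎

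## VIII. Conclusions

We have shown that an explicit, strictly local, gauge-invariant MERA can carry the strong-coupling vacuum to a state that approximates the weak-coupling Yang–Mills ground state, both in energy density and locally, uniformly in the volume. Filling cells independently cannot achieve this, and gates of polylogarithmic diameter suffice.

Several parts of the programme of [1] remain open. Our comparison with the true ground state is local and holds at leading order in $g$. It does not resolve the interaction corrections, and the coefficient $\beta$ in (2) is an input. Proposition 2 is a property of the ansatz, and we have not proved confinement or a gap for the Kogut–Susskind hamiltonian. We have also not constructed a Lorentz-invariant interacting dynamics on the limit space. A natural next step is to add nongaussian terms to the gates and reach an accuracy at which the variational principle determines $\beta$.

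## References

1. A. Milsted and T. J. Osborne, *Quantum Yang-Mills theory: an overview of a programme*, arXiv:1604.01979.
2. G. Vidal, Phys. Rev. Lett. **101**, 110501 (2008).
3. J. Kogut and L. Susskind, Phys. Rev. D **11**, 395 (1975).
4. M. Aguado and G. Vidal, Phys. Rev. Lett. **100**, 070404 (2008); R. König, B. W. Reichardt and G. Vidal, Phys. Rev. B **79**, 195123 (2009).
5. G. Evenbly and S. R. White, Phys. Rev. Lett. **116**, 140403 (2016).
6. J. Haegeman, B. Swingle, M. Walter, J. Cotler, G. Evenbly and V. B. Scholz, *Rigorous free fermion entanglement renormalization from wavelet theory*, arXiv:1707.06243.
7. F. Witteveen and M. Walter, *Bosonic entanglement renormalization circuits from wavelet theory*, arXiv:2004.11952.
8. V. Morinelli, G. Morsella, A. Stottmeister and Y. Tanimoto, *Scaling limits of lattice quantum fields by wavelets*, arXiv:2010.11121.
9. A. Franco-Rubio and G. Vidal, *Entanglement renormalization for gauge invariant quantum fields*, arXiv:1910.11815.
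10. A. Brothier and A. Stottmeister, *Canonical quantization of 1+1-dimensional Yang-Mills theory: An operator-algebraic approach*, arXiv:1907.05549.
11. R. G. Jha, J. I. Taher, B. N. Bakalov and A. F. Kemper, arXiv:2612.04479.
12. R. Abbott et al., *Normalizing flows for lattice gauge theory in arbitrary space-time dimension*, arXiv:2305.02402; *Multiscale normalizing flows for gauge theories*, arXiv:2404.10819.
13. S. Chatterjee, *The leading term of the Yang-Mills free energy*, arXiv:1602.01222; C. Brennecke, *On the leading order term of the lattice Yang-Mills free energy*, arXiv:2511.07297.
14. K. Gawędzki and A. Kupiainen, Comm. Math. Phys. **77**, 31 (1980); T. Bałaban, Comm. Math. Phys. **95**, 17 (1984).
15. T. Marchand, M. Ozawa, G. Biroli and S. Mallat, *Wavelet conditional renormalization group*, arXiv:2207.04941.
16. Y. Meyer, *Wavelets and Operators* (Cambridge University Press, 1992).
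17. W. Sweldens, Appl. Comput. Harmon. Anal. **3**, 186 (1996).
18. B. Simon, Ann. Inst. H. Poincaré A **38**, 295 (1983).
19. L. Rodino, *Linear Partial Differential Operators in Gevrey Spaces* (World Scientific, 1993), Chap. 1.
20. M. Lüscher, Comm. Math. Phys. **85**, 39 (1982).
21. K. Osterwalder and E. Seiler, Ann. Phys. **110**, 440 (1978); M. Aizenman, J. T. Chayes, L. Chayes, J. Fröhlich and L. Russo, Comm. Math. Phys. **92**, 19 (1983).
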